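\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\mlo}{\underline m}
\newcommand{\mhi}{\overline m}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textbf{#1}}\ }

\title[Gelation Threshold and Conservative Solutions for BME]{The Gelation Threshold and Global Conservative Solutions for the Boltzmann Equation with Mass Exchange}
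\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the spatially homogeneous Boltzmann equation with mass exchange for Grad-cutoff hard potentials $E^\gamma b(\xi)$, $0<\gamma<1$, and data with finite number, mass, and energy. For exchange rates subject only to an upper bound of order $(1+m+m_1)^p$, the critical exponent is $p=1-\gamma$. Up to this value there is always a global solution conserving mass, momentum, and energy. Above it, we construct a smooth rate and a smooth compactly supported datum for which every solution loses mass in finite time. In particular, linear growth does not exclude gelation. A matching lower bound does exclude it: rates comparable to a doubling function of the total mass admit global conservative solutions at every polynomial order of growth. For the regularly varying rates of Luo and Liu with positive index, the conservative solution is unique without any additional moment.
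\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When colliding particles trade mass, every encounter may be conservative while the total mass is not. A part of it can pass through infinitely many size scales in finite time and leave the distribution. This loss is known as \textbf{\emph{gelation}} \cite{Aldous}. In this paper we find the order of growth of the exchange rate at which gelation becomes possible for the Boltzmann equation with mass exchange. We also show that a two-sided bound on the rate prevents it at every polynomial order.

For the Smoluchowski equation the dividing line is linear growth. Kernels bounded by an additive one have mass-conserving solutions \cite{BallCarr}, whereas large classes of superlinear kernels gel \cite{Jeon,EMP}; see \cite{AIM} for clusters with additional attributes. Gelling and non-gelling regimes also occur in exchange-driven growth \cite{BK,SiGiri}. In collision-induced breakage with mass transfer, the splitting of large clusters can create higher moments \cite{AGL}. For the classical homogeneous Boltzmann equation with hard potentials, the corresponding question concerns energy. The energy of a weak solution cannot decrease, and the conservative solution is unique \cite{MW,Lu}.

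The Boltzmann equation with mass exchange (BME) goes back to Degond and Liu \cite{DL}, who considered discrete masses. Two particles $(m,v)$ and $(m_1,v_1)$ share their total mass $S=m+m_1$ in the proportions $\alpha$ and $1-\alpha$, and they keep their total momentum and energy. This happens at the rate $a(m,m_1,\alpha)E^\gamma b$, where $E$ is their relative kinetic energy.

The Cauchy theory for continuous masses is due to Luo and Liu. For bounded $a$, they construct in \cite{LLa} global mass-conserving solutions from data with finite number, mass, and energy. Energy conservation and uniqueness are obtained there under higher moment assumptions. For $a\lesssim1+S$, that paper gives a local theory, again with a higher moment. The closest work to ours is \cite[Theorem~2.2]{LLb}. It provides a global solution with constant mass, and with energy at most its initial value, when
\[
 a=\lambda(m,m_1)g(\alpha),\qquad \lambda\asymp\kappa(S),\qquad \kappa(S)\lesssim1+S.
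\]
Here $g$ is a fixed continuous probability density, and $\kappa$ is regularly varying with index in $[0,1]$. We call this hypothesis (RV). These results do not decide whether the linear bound alone suffices. Under (RV) they also leave open energy conservation and uniqueness for such data, and they do not cover faster growth.

We prove three theorems, in which $0<\gamma<1$.
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item Suppose that $a\lesssim(1+S)^{1-\gamma}$, or that $\sup_\alpha a\asymp\int a\,d\alpha\asymp\kappa(S)$ for a doubling function $\kappa$. Then there is a global solution conserving mass, momentum, and energy, and \emph{no} solution loses mass or energy. The second alternative needs no product structure, no regular variation, and no linear bound.
\item The exponent $1-\gamma$ is optimal. For each $p>1-\gamma$ there are a smooth rate $a\lesssim(1+S)^p$ and a datum in $C_c^\infty$ for which global solutions exist and \emph{all} of them lose mass. Thus the linear bound does not suffice, whatever moments are assumed.
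\item Under (RV) with positive index, the conservative solution is unique for every datum with finite number, mass, and energy. For other doubling rates we prove uniqueness under one additional moment.
\end{enumerate}

The positive results use the main idea of \cite{LLb}. Collisions between comparable large particles are dominated by collisions with a reservoir of bounded masses, with a gain $L^{\gamma-1}$ at scale $L$. We add two ingredients. The first is a regularization of $m^{-\gamma}$ as a Lyapunov function. It keeps the reservoir populated even when the physical moments do not bound the collision rate. The second is an inequality of Povzner type \cite{Povzner} for the combined invariant $1+m+m|v|^2$. Following the classical theory \cite{MW,Lu}, we use it with bounded concave test functions, so that it applies to every solution. The uniqueness proof adapts the strategy of Mischler and Wennberg \cite{MW}, in which a moment that is singular at $t=0$ is compensated by the smallness of a weaker norm.

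The gelling example is a dyadic cascade, as is usual in coagulation theory \cite{Jeon,AIM}. If the mass is carried by particles of size $L$ with relative speeds of order one, each of them collides at a rate of order $L^{p+\gamma-1}$. The waiting times are then summable precisely when $p>1-\gamma$. The obstacle is that merging averages the velocities and so slows the cascade down. We use two populations with opposite drifts. Each sheds small fragments, and these restore the velocity dispersion of the other.

Section~\ref{sec:model} describes the model and states the theorems. Section~\ref{sec:approx} gives uniform estimates for bounded-rate approximations, and Section~\ref{sec:nogel} proves the no-gelation estimate for arbitrary solutions. Section~\ref{sec:limit} completes the existence proof. Uniqueness is proved in Section~\ref{sec:unique}, and the gelling example is constructed in Section~\ref{sec:gel}.

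\section{Model, Assumptions, and Main Results}\label{sec:model}

\subsection{Collision geometry}
We use the model of \cite{DL,LLa}. Let $d\ge1$ and $X=(0,\infty)\times\R^d$. For $x=(m,v)$ put $e=m|v|^2$ and $W=1+m+e$. A subscript $1$ denotes evaluation at $x_1=(m_1,v_1)$, and primes denote outgoing values. Set
\[
 S=m+m_1,\quad \theta=\frac mS,\quad V=\theta v+(1-\theta)v_1,\quad u=v-v_1,\quad E=\frac{mm_1}{S}|u|^2,
\]
and $\mlo=m\wedge m_1$, $\mhi=m\vee m_1$. For $\alpha\in(0,1)$ and $\omega\in\Sph$, let $R_\omega=I-2\omega\otimes\omega$ and $\mathbf n=R_\omega u/|u|$. The outgoing particles are
\begin{equation}\label{eq:coll}
 x'=\Bigl(\alpha S,\ V+\sqrt{\tfrac{(1-\alpha)E}{\alpha S}}\,\mathbf n\Bigr),\qquad
 x_1'=\Bigl((1-\alpha)S,\ V-\sqrt{\tfrac{\alpha E}{(1-\alpha)S}}\,\mathbf n\Bigr).
\end{equation}
Pairs with $u=0$ will have collision rate zero. A collision preserves mass, momentum, and the energy $e+e_1=S|V|^2+E$. From $E\le e+e_1$ and $SE\le2(m_1e+me_1)$ we get
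\begin{equation}\label{eq:basic}
 (1+S)(1+E)\le2WW_1 .
\end{equation}
We write $\Delta\psi=\psi(x')+\psi(x_1')-\psi(x)-\psi(x_1)$. The next fact is contained in \cite[Lemma~5.6]{LLb}.

\begin{lemma}[Null sets]\label{lem:null}
Let $\mathcal Z\subset X$ be Lebesgue-null, and fix $\alpha$, $\omega$, and one incoming particle. Then $x',x_1'\notin\mathcal Z$ for almost every value of the other incoming particle.
\end{lemma}
\begin{proof}
Each outgoing mass is a nonconstant affine function of the free mass. For fixed masses, each outgoing velocity is an affine function of the free velocity. With $s^2=\theta(1-\theta)/(\alpha(1-\alpha))$, its linear part is one of
\[
 \theta I+(1-\alpha)sR_\omega,\quad \theta I-\alpha sR_\omega,\quad (1-\theta)I-(1-\alpha)sR_\omega,\quad (1-\theta)I+\alpha sR_\omega .
\]
These matrices are invertible unless $\theta\in\{\alpha,1-\alpha\}$, which excludes at most two values of the free mass. Fubini's theorem concludes the proof.
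\end{proof}

\subsection{Assumptions}
The following conventions hold throughout.

\textbf{Collision kernel.} We fix $0<\gamma<1$ and a measurable function $b:[-1,1]\to[0,\infty)$ such that $\int_{\Sph}b(e_0\cdot\omega)\,d\omega=1$ for a unit vector $e_0$. Any other positive finite value reduces to this one by a change of time scale.

\textbf{Exchange rates.} A \emph{rate} is a continuous function $a:(0,\infty)^2\times(0,1)\to[0,\infty)$ that is bounded on each set $\{S\le R\}$ and satisfies
\[
 a(m,m_1,\alpha)=a(m_1,m,\alpha)=a(m,m_1,1-\alpha).
\]
Put $\lambda=\int_0^1a\,d\alpha$ and $\Lambda=\lambda E^\gamma$. Where $\Lambda>0$, let $\av\cdot$ be the mean with respect to the probability measure $\lambda^{-1}a\,b(\frac u{|u|}\cdot\omega)\,d\alpha\,d\omega$. The collision form and the collision frequency are
\[
 \mathcal Q(f,f)[\psi]=\frac12\iint\Lambda\av{\Delta\psi}ff_1,\qquad
 \mathcal L[f](x)=\int\Lambda(x,x_1)f(x_1)\,dx_1 .
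\]
Unless indicated, $\int$ and $\iint$ are taken over $X$ and $X^2$. We consider two hypotheses, each with some constant $A\ge1$.

\textbf{(P$_p$) Power upper bound.} One has $a\le A(1+S)^p$.

\textbf{(D) Doubling rate.} There is a continuous function $\kappa:(0,\infty)\to(0,\infty)$, bounded on $(0,1]$, such that
\begin{equation}\label{eq:D}
 a\le A\kappa(S),\qquad \lambda\ge\kappa(S),\qquad
 A^{-1}\le\frac{\kappa(s')}{\kappa(s)}\le A\quad\text{for }1\le s\le s'\le2s .
\end{equation}
Under (D) we have $a\le A\lambda$. Hence there is $c_0=c_0(A)\in(0,1)$ with
\begin{equation}\label{eq:c0}
 \av{\alpha(1-\alpha)}\ge\av{\alpha(1-\alpha)(1-2\alpha)^2}\ge c_0 .
\end{equation}
In part of the uniqueness theorem we also require, for some $\delta\in(0,1)$, that
\begin{equation}\label{eq:U}
 \kappa(s')\le A\,s'\,s^{-\gamma-\delta}\kappa(s)\qquad\text{for }1\le s\le s' .
\end{equation}

\textbf{Initial data.} We assume $f_0\ge0$ and $\int Wf_0<\infty$. The number, mass, energy, and momentum of $f$ are
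\[
 M_0=\int f,\qquad M_1=\int mf,\qquad M_2=\int ef,\qquad P=\int mvf .
\]

\subsection{Main results}

\begin{definition}[Global integral weak solution]\label{def:sol}
A \emph{solution} is a nonnegative $f\in C([0,\infty);L^1(X))$ such that, for all $T>0$,
\begin{equation}\label{eq:class}
 \sup_{t\le T}\int Wf(t)<\infty,\qquad \int_0^T\!\!\iint\Lambda ff_1\,dt<\infty,
\end{equation}
and such that, for all bounded Borel $\psi$ and all $t\ge0$,
\begin{equation}\label{eq:weak}
 \int\psi f(t)=\int\psi f_0+\int_0^t\mathcal Q(f,f)[\psi]\,ds .
\end{equation}
It is \emph{conservative} if $M_1$ and $M_2$ are constant in time.
\end{definition}

By Lemma~\ref{lem:null}, the gain part of \eqref{eq:weak} has a density $\mathbf Q^+(f,f)\in L^1((0,T)\times X)$, which is nondecreasing in $f$. So \eqref{eq:weak} is the Bochner integral form of
\begin{equation}\label{eq:strong}
 \partial_tf=\mathbf Q^+(f,f)-f\,\mathcal L[f].
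\end{equation}
Under (P$_1$), the second bound in \eqref{eq:class} follows from the first by \eqref{eq:basic}, and we recover \cite[Definition~2.1]{LLb}. The test $\psi=1$ shows that $M_0$ is always constant. We exclude the trivial case $M_0=0$.

\begin{theorem}[Global existence and no gelation]\label{thm:main}
Assume \textnormal{(D)} or \textnormal{(P$_{1-\gamma}$)}.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.4em]
\item Along every solution, $M_1$ and $M_2$ are nondecreasing.
\item Every initial datum has a conservative solution.
\item Every conservative solution has constant momentum and satisfies
\[
 \lim_{R\to\infty}\sup_{t\le T}\int_{\{W>R\}}Wf(t)=0\qquad\text{for all }T>0 .
\]
If \textnormal{(P$_1$)} holds, it belongs to $W^{1,\infty}(0,\infty;L^1(X))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gelation above the critical exponent]\label{thm:gel}
Let $p>1-\gamma$. There are a $C^\infty$ rate satisfying \textnormal{(P$_p$)}, a nonnegative $f_0\in C_c^\infty(X)$, and a time $T_*<\infty$ such that solutions with datum $f_0$ exist and each of them satisfies
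\[
 M_1(f(t))\le M_1(f_0)-1\qquad\text{for all }t\ge T_* .
\]
\end{theorem}

Thus (P$_p$) guarantees a mass-conserving solution for every datum if and only if $p\le1-\gamma$. Moreover, the local conservative solutions of \cite{LLa} for linearly bounded rates need not be global.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \textnormal{(D)}. The conservative solution is unique in each of the following cases:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.4em]
\item \eqref{eq:U} holds, and $\kappa(s)\ge cs^{\sigma}$ on $[1,\infty)$ for some $c,\sigma>0$;
\item \eqref{eq:U} holds, and $\int W\log W\,f_0<\infty$;
\item $\int W^{1+\gamma}f_0<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with (RV) and scope]\normalfont
After multiplying $\kappa$ by a constant, (RV) implies (D), by the uniform convergence theorem for regularly varying functions \cite[Theorem~1.5.2]{BGT}. The same is true for every index $p>1$ when the linear bound is replaced by boundedness near zero. Theorem~\ref{thm:main}(i) therefore shows that the solution constructed in \cite{LLb} conserves energy.

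Hypothesis (RV) also implies \eqref{eq:U} with $\delta=(1-\gamma)/2$. For index $p<1$, Potter's bound \cite[Theorem~1.5.6]{BGT} gives $\kappa(s')\le C(s'/s)\kappa(s)$. For $p=1$, combine $\kappa(s')\le Cs'$ with $\kappa(s)\ge cs^{\gamma+\delta}$. Hence case (a) covers (RV) with $0<p\le1$, and case (b) applies when $p=0$.

We do not prove uniqueness from the physical moments alone for index $p=0$ or $p>1$, nor do we prove it under (P$_{1-\gamma}$) alone. The rate in Theorem~\ref{thm:gel} vanishes for most pairs of masses and is not meant as a physical model. It shows that the lower bound in \eqref{eq:D} cannot be dropped.
\end{remark}

\section{Bounded-Rate Approximations}\label{sec:approx}

\subsection{Existence}
We take one existence result from the literature.

\begin{proposition}[{Bounded rates, \cite[Theorem~2.2]{LLa}}]\label{prop:bounded}
If the rate is bounded, every initial datum has a solution such that $M_0$ and $M_1$ are constant and $M_2(f(t))\le M_2(f_0)$ for all $t\ge0$.
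\end{proposition}

Under (D) set $a_N=a\min\{1,N/\kappa(S)\}$, and otherwise set $a_N=a\wedge N$. These are bounded rates with $a_N\le a$. For each $R$ they agree with $a$ on $\{S\le R\}$ once $N$ is large. In the first case $a_N$ satisfies \eqref{eq:D} with $\kappa\wedge N$ and the same constant $A$. Let $f_N$ be a solution given by Proposition~\ref{prop:bounded}, and let $\Lambda_N$ be the corresponding kernel.

\begin{proposition}[Control of both mass boundaries]\label{prop:boundaries}
Assume \textnormal{(D)}, or \textnormal{(P$_p$)} with $p<1$. For every $T>0$,
\begin{align}
 \lim_{r\downarrow0}\ \sup_N\sup_{t\le T}\int_{\{m<r\}}f_N(t)&=0,\label{eq:small}\\
 \lim_{R\to\infty}\ \sup_N\int_0^T\!\!\iint_{\{S>R\}}\Lambda_Nf_N(x)f_N(x_1)\,dt&=0.\label{eq:large}
\end{align}
\end{proposition}

In the rest of this section we drop the index $N$. All constants are independent of it. For $0<r\le1$ put
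\[
 \phi_r(m)=\Bigl(\frac r{r+m}\Bigr)^\gamma,\qquad F_r(t)=\int\phi_rf(t).
\]
Then $\int_{\{m<r\}}f\le2F_r$, and $F_r(0)\to0$ as $r\downarrow0$. We shall use
\begin{equation}\label{eq:phi}
 \int_0^1\phi_r(\alpha S)\,d\alpha\le\frac{\phi_r(S)}{1-\gamma},\qquad
 \iint E^\gamma\phi_r(S)ff_1\le CF_r .
\end{equation}
The first bound follows from $\phi_r(\alpha S)\le\alpha^{-\gamma}\phi_r(S)$. The second follows from $E^\gamma\phi_r(S)\le e^\gamma\phi_r(m_1)+e_1^\gamma\phi_r(m)$.

\begin{proof}[Proof of Proposition~\ref{prop:boundaries} under \textnormal{(P$_p$)}]
By \eqref{eq:phi}, $\lambda\av{\Delta\phi_r}$ is at most $C\phi_r(S)$ for $S\le1$, and at most $Cr^\gamma(1+S)$ for $S>1$. With \eqref{eq:basic} this gives $F_r'\le CF_r+Cr^\gamma$, and \eqref{eq:small} follows. On $\{S>R\}$ we have $\Lambda\le2AR^{p-1}WW_1$, which gives \eqref{eq:large}.
\end{proof}

\subsection{A uniform reservoir for doubling rates}
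Assume (D). For $0<\varepsilon<1$ and $K\ge1/\varepsilon$, divide $X^2$ into
\[
 \Omega_{\rm I}=\{\mhi\ge K,\ \mlo\le\varepsilon\mhi\},\qquad
 \Omega_{\rm II}=\{\mlo\ge K,\ \mlo>\varepsilon\mhi\},
\]
and the remainder $\Omega_{\rm III}$, on which $\mhi<K/\varepsilon$. Let $R_0=4M_1/M_0$. For $j\in\{0,\frac12\}$ define the finite quantity
\[
 \mathcal K_j(t)=\inf_{z\in\R^d}\int_{\{m\ge K\}}\kappa(m)m^j|v-z|^{2\gamma}f(t).
\]
The next lemma is a variant of the three-velocity comparison in \cite[Lemma~4.10]{LLb}.

\begin{lemma}[Comparable pairs and reservoir pairs]\label{lem:three}
For $0\le\tau\le1$,
\begin{equation}\label{eq:comparable}
 \iint_{\Omega_{\rm II}}\kappa(S)S^{j+\tau}|u|^{2\gamma}ff_1\le C_\varepsilon K^{\tau-1}\mathcal K_j .
\end{equation}
If $\varepsilon K\ge R_0$ and $F_r(t)\le M_0/8$, then $\Omega_r:=\{m\ge K,\ r\le m_1\le R_0\}\subset\Omega_{\rm I}$ and
\begin{equation}\label{eq:reservoir}
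 \iint_{\Omega_r}\Lambda S^jm_1^{-\gamma}ff_1\ge\frac{M_0}{4A}\mathcal K_j .
\end{equation}
\end{lemma}
\begin{proof}
For any $z$ we have $|u|^{2\gamma}\le2|v-z|^{2\gamma}+2|v_1-z|^{2\gamma}$, and the two terms contribute equally. On $\Omega_{\rm II}$, doubling gives $\kappa(S)S^{j+\tau}\le C_\varepsilon\kappa(m)m^jm_1^\tau$. Since $\int_{\{m_1\ge K\}}m_1^\tau f_1\le K^{\tau-1}M_1$, we obtain \eqref{eq:comparable}.

On $\Omega_r$ we have $\lambda\ge\kappa(m)/A$ and $E\ge m_1|u|^2/2$. Each of the sets $\{m_1<r\}$ and $\{m_1>R_0\}$ carries at most $M_0/4$ particles. Integrating first in $x$ and then in $x_1$ gives \eqref{eq:reservoir}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundaries} under \textnormal{(D)}]
\step{Step 1: small masses.}
Since $a\le A\lambda$, \eqref{eq:phi} gives
\[
 \av{\Delta\phi_r}\le C_0\phi_r(S)-\phi_r(\mlo),\qquad C_0=2A/(1-\gamma).
\]
Fix $\varepsilon$ with $C_0(2\varepsilon)^\gamma\le\frac12$ and $\sqrt\varepsilon\le c_0/4$, and take $K\ge\max\{1,R_0\}/\varepsilon$. Suppose that $F_r(t)\le M_0/8$. We estimate $2F_r'=\iint\Lambda\av{\Delta\phi_r}ff_1$ on the three regions.

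On $\Omega_{\rm I}$ we have $\phi_r(S)/\phi_r(\mlo)\le((1+\varepsilon\mhi)/\mhi)^\gamma\le(2\varepsilon)^\gamma$. Hence $\av{\Delta\phi_r}\le-\frac12\phi_r(\mlo)$ there. On $\Omega_r$ we also have $\phi_r(m_1)\ge\frac12r^\gamma m_1^{-\gamma}$. By \eqref{eq:reservoir}, the region $\Omega_{\rm I}$ contributes at most $-r^\gamma M_0\mathcal K_0/(16A)$.

On $\Omega_{\rm II}$ we use $\Lambda\phi_r(S)\le Ar^\gamma\kappa(S)|u|^{2\gamma}$. By \eqref{eq:comparable} with $j=\tau=0$, this region contributes at most $Cr^\gamma K^{-1}\mathcal K_0$. By \eqref{eq:phi}, the region $\Omega_{\rm III}$ contributes at most $C_KF_r$.

The first two bounds contain the same power of $r$. We can therefore fix $K$, independently of $r$, so that their sum is nonpositive. Thus $F_r'\le CF_r$ almost everywhere on $\{F_r\le M_0/8\}$. When $r$ is so small that $e^{CT}F_r(0)<M_0/8$, continuity yields $F_r(t)\le e^{CT}F_r(0)$ on $[0,T]$. This proves \eqref{eq:small}. Fix one such value $r=r_T$.

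\step{Step 2: large masses.}
The test function $\sqrt m$ is admissible by truncation and dominated convergence, because the rate is bounded and \eqref{eq:basic} holds. Use $\sqrt\alpha+\sqrt{1-\alpha}\ge1+\alpha(1-\alpha)$ and \eqref{eq:c0} to get $\av{\Delta\sqrt m}\ge c_0\sqrt S-\sqrt{\mlo}$. With $G=\iint\Lambda\sqrt Sff_1$, it follows that
\[
 2\frac d{dt}\int\sqrt mf\ge c_0G-\iint\Lambda\sqrt{\mlo}\,ff_1 .
\]
In the last integral, $\Omega_{\rm I}$ contributes at most $c_0G/4$, and $\Omega_{\rm III}$ at most $C_K$. Apply Lemma~\ref{lem:three} with $j=\frac12$ and $\tau=\gamma$. It bounds the contribution of $\Omega_{\rm II}$ by
\[
 CK^{\gamma-1}\mathcal K_{1/2}\le CK^{\gamma-1}r_T^{-\gamma}G .
\]
This is at most $c_0G/4$ for a new, larger $K$ depending on $T$. Since $\int\sqrt mf\le M_0+M_1$, we conclude that $\int_0^TG\,dt\le C_T$. This implies \eqref{eq:large}.
\end{proof}

\section{No Gelation Estimate for Arbitrary Solutions}\label{sec:nogel}

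\subsection{A Povzner inequality for mass and energy}
Fix $c_1,c_2>0$, and put
\[
 U=1+c_1m+c_2e,\qquad Z=U+U_1=U'+U_1',\qquad \psi_R(s)=\frac{Rs}{R+s}.
\]
Thus $U\asymp W$. The function $\psi_R$ is concave and increasing, satisfies $\psi_R(s)\le\min\{s,R\}$, and increases to $s$ as $R\to\infty$.

\begin{lemma}[Increment of the truncated invariant]\label{lem:povzner}
In every collision,
\begin{equation}\label{eq:crude}
 R\,\Delta\psi_R(U)\ge-2\psi_R(U)\psi_R(U_1),\qquad
 R\,|\Delta\psi_R(U)|+R\,|\Delta\psi_R(c_1m)|\le4\psi_R(Z)^2 .
\end{equation}
Under \textnormal{(D)},
\begin{equation}\label{eq:povzner}
 R\av{\Delta\psi_R(U)}\ge c_0\psi_R(Z)^2-2\psi_R(U)\psi_R(U_1).
\end{equation}
\end{lemma}
\begin{proof}
A direct computation gives
\[
 \psi_R(s)+\psi_R(s_1)-\psi_R(s+s_1)=\frac{\psi_R(s)\psi_R(s_1)}R\cdot\frac{2R+s+s_1}{R+s+s_1},
\]
and the last factor lies in $[1,2]$. Applying this to the incoming and outgoing pairs proves \eqref{eq:crude}. By concavity it also gives
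\[
 R\,\Delta\psi_R(U)\ge\frac{U'U_1'}{Z^2}\psi_R(Z)^2-2\psi_R(U)\psi_R(U_1).
\]
It remains to show that $\av{U'U_1'}\ge c_0Z^2$. Put $\eta_1=2\alpha-1$ and $\eta_2=2\sqrt{\alpha(1-\alpha)}$, so that $\eta_1^2+\eta_2^2=1$. By \eqref{eq:coll}, $U'-U_1'=y_1\eta_1+y_2\eta_2$, where
\[
 y_1=c_1S+c_2(S|V|^2-E),\qquad y_2=2c_2\sqrt{SE}\,V\cdot\mathbf n .
\]
These coefficients do not depend on $\alpha$, and $|(y_1,y_2)|\le c_1S+c_2(S|V|^2+E)\le Z$. Replacing $\alpha$ by $1-\alpha$ changes the sign of $\eta_1$ only. The mean of $4U'U_1'=Z^2-(U'-U_1')^2$ over these two values is therefore
\[
 Z^2-y_1^2\eta_1^2-y_2^2\eta_2^2\ge Z^2\min\{\eta_1^2,\eta_2^2\}\ge Z^2\eta_1^2\eta_2^2=4\alpha(1-\alpha)(1-2\alpha)^2Z^2 .
\]
The symmetry of $a$ and \eqref{eq:c0} finish the proof.
\end{proof}

\subsection{Absorption of comparable collisions}
Under (D), define
\[
 \xi(x)=1+(m\wedge1)|v|^2,\qquad \nu(x)=\kappa(1+m)\,\xi(x)^\gamma .
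\]
The function $\nu$ is bounded on each set $\{W\le R\}$. We have
\begin{equation}\label{eq:xi}
 W\le(1+m)\xi\le2W,\qquad E\le2(1+m_1)\xi\xi_1\quad\text{if }m\ge m_1 .
\end{equation}
For the second bound, use $E\le2m_1(|v|^2+|v_1|^2)$ and $m_1\le(1+m_1)(m_1\wedge1)$.

\begin{lemma}[Collision frequency]\label{lem:freq}
Assume \textnormal{(D)}. Then
\begin{equation}\label{eq:upper}
 \Lambda(x,x_1)\le C\nu(x)W_1^\gamma\qquad\text{if }m\ge m_1 .
\end{equation}
For every solution $f$ and every $T>0$, there is $c>0$ such that
\begin{equation}\label{eq:lower}
 \mathcal L[f(t)](x)\ge c\,\nu(x)\qquad\text{if }W\ge3\text{ and }t\le T .
\end{equation}
\end{lemma}
\begin{proof}
For $m\ge m_1$, (D) gives $\lambda\le C\kappa(1+m)$. So \eqref{eq:upper} follows from \eqref{eq:xi}.

The set $\{f(t):t\le T\}$ is compact in $L^1(X)$, hence tight and uniformly integrable. Choose $r\in(0,1)$ so that $\mathcal B=\{r\le m_1\le1/r,\ |v_1|\le1/r\}$ carries at least $3M_0/4$ particles for all $t\le T$. Then choose $\rho>0$ so that each set $\mathcal B\cap\{|v_1-v|<\rho\}$ carries at most $M_0/4$. It follows that
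\[
 \int_{\mathcal B}|v-v_1|^{2\gamma}f(t,x_1)\,dx_1\ge c(1+|v|^2)^\gamma .
\]
For $x_1\in\mathcal B$ we have $\lambda\ge c\kappa(1+m)$ and $mm_1/S\ge r(m\wedge1)/2$. Finally, $W\ge3$ forces $m\ge1$ or $e\ge1$, and then $(m\wedge1)(1+|v|^2)\ge\xi/2$. This proves \eqref{eq:lower}.
\end{proof}

\begin{proposition}[No gelation estimate]\label{prop:nogel}
Assume \textnormal{(D)}. Let $f$ be a solution, let $T>0$, and put $G_R=\iint\Lambda\psi_R(Z)^2ff_1$. There are $K\ge3$ and $C<\infty$ such that, for $R\ge K$ and $0\le s\le t\le T$,
\begin{equation}\label{eq:nogel}
 \int\psi_R(U)f(t)-\int\psi_R(U)f(s)\ge\frac{c_0}{4R}\int_s^tG_R\,d\tau-\frac CR .
\end{equation}
\end{proposition}
\begin{proof}
Abbreviate $\psi=\psi_R(U)$ and $\psi_1=\psi_R(U_1)$. By \eqref{eq:weak} and \eqref{eq:povzner}, it suffices to prove
\[
 \iint\Lambda\psi\psi_1ff_1\le\frac{c_0}4G_R+C .
\]
Let $\varepsilon=c_0/8$. The pairs with $\psi\wedge\psi_1\le\varepsilon\psi_R(Z)$ contribute at most $\varepsilon G_R$. The pairs with $Z\le K$ contribute at most $C_K$.

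For the remaining pairs, $R\ge K$ gives $U\wedge U_1>\varepsilon\psi_R(K)\ge\varepsilon K/2$, and $\psi_1\le\psi/\varepsilon$. Take $K$ so large that $U>\varepsilon K/2$ implies $W\ge3$. This set of pairs is symmetric, so we may restrict to $m\ge m_1$ at the cost of a factor two. By Lemma~\ref{lem:freq}, its contribution is at most
\[
 C\int_{\{W\ge3\}}\nu\psi^2f\int_{\{U_1>\varepsilon K/2\}}W_1^\gamma f_1
 \le CK^{\gamma-1}\int\mathcal L[f]\psi^2f\le CK^{\gamma-1}G_R .
\]
Here $C$ is independent of $K$ and $R$. Choose $K$ with $CK^{\gamma-1}\le c_0/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(i)}]
Under (D), let $R\to\infty$ in \eqref{eq:nogel}. Monotone convergence shows that $\int Uf(t)$ is nondecreasing.

Under (P$_{1-\gamma}$), Young's inequality gives $\Lambda\le A(W+W_1)$. By \eqref{eq:crude} and symmetry,
\[
 \mathcal Q(f,f)[\psi_R(U)]\ge-2A\int\frac{U}{R+U}Wf\int Uf .
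\]
The time integral of the right-hand side tends to zero by dominated convergence, and the same conclusion follows.

In both cases $c_1M_1+c_2M_2$ is nondecreasing for all $c_1,c_2>0$. Let $c_2\downarrow0$ or $c_1\downarrow0$.
\end{proof}

\section{Passage to the Limit and Global Existence}\label{sec:limit}

The argument follows \cite[Section~5]{LLb}. The time-integrated estimate \eqref{eq:large} replaces the bound on the collision rate used there.

\begin{proposition}[Global limit]\label{prop:limit}
Assume \textnormal{(D)}, or \textnormal{(P$_p$)} with $p<1$. Every datum has a solution with $M_j(f(t))\le M_j(f_0)$ for $j=1,2$ and all $t\ge0$.
\end{proposition}
\begin{proof}
\step{Step 1: compactness.}
By \eqref{eq:small} and the bounds on $M_1$ and $M_2$, the measures $f_N(t)\,dx$ with $t\le T$ are tight on $X$. Denote the supremum in \eqref{eq:large} by $o_R$. By \eqref{eq:basic}, for $s\le t\le T$,
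\begin{equation}\label{eq:modulus}
 \norm{f_N(t)-f_N(s)}_{L^1}\le2\int_s^t\!\!\iint\Lambda_Nf_N(x)f_N(x_1)\,d\tau\le C_R(t-s)+2o_R .
\end{equation}
Apply the theorems of Prokhorov and Arzel\`a--Ascoli, with a diagonal extraction in $T$. We obtain a subsequence such that $f_N(t)\,dx\to\mu_t$ narrowly for every $t$. By lower semicontinuity, $t\mapsto\mu_t$ is continuous in total variation and $M_j(\mu_t)\le M_j(f_0)$.

\step{Step 2: the collision form.}
For $\psi\in C_b(X)$, the function $\Lambda\av{\Delta\psi}$ is continuous on $X^2$. Indeed, near a point with $u\ne0$ choose orthogonal matrices $O$, continuous in $u$, with $Oe_0=u/|u|$. The substitution $\omega=O\omega'$ removes $u$ from the argument of $b$, and dominated convergence applies. At points with $u=0$, use $|\Lambda\av{\Delta\psi}|\le4\norm\psi_\infty\Lambda$.

Let $\chi$ be continuous and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\Theta=\chi(S/R)\chi(E/R')$. The functions $\Theta\Lambda$ and $\Theta\Lambda\av{\Delta\psi}$ are bounded and continuous, and $a_N=a$ on the support of $\Theta$ for large $N$. Their integrals over $[0,T]\times X^2$ therefore pass to the limit. By \eqref{eq:basic}, the remainder satisfies
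\[
 \int_0^T\!\!\iint(1-\Theta)\Lambda_Nf_N(x)f_N(x_1)\,dt\le o_R+C_RT(R')^{\gamma-1}.
\]
Monotone convergence and \eqref{eq:modulus} give $\int_0^T\!\iint\Lambda\,d\mu_t\,d\mu_t\,dt<\infty$. Letting $N$, $R'$, and $R$ tend to infinity in this order, we obtain \eqref{eq:weak} for $\mu_t$ and $\psi\in C_b(X)$. This is an identity between finite signed measures, so it extends to bounded Borel $\psi$.

\step{Step 3: absolute continuity.}
The singular part of $\mu_t$ is also continuous in total variation. Hence a null Borel set $\mathcal Z$ that carries it for all rational $t$ carries it for all $t$. The restriction of $\mu_t$ to $X\setminus\mathcal Z$ is absolutely continuous. By Lemma~\ref{lem:null}, almost every collision with an incoming particle outside $\mathcal Z$ has both outgoing particles outside $\mathcal Z$. Thus $\Delta\one_{\mathcal Z}\le0$ for almost every collision, and $\mu_t(\mathcal Z)\le\mu_0(\mathcal Z)=0$. So $\mu_t=f(t)\,dx$, and $f$ is a solution.
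\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(ii)} and \textnormal{(iii)}]
By part (i), the solution in Proposition~\ref{prop:limit} is conservative.

Now let $f$ be any conservative solution. For each $z\in\R^d$, the translate $f(t,m,v+z)$ is a solution. Its energy $M_2-2z\cdot P+|z|^2M_1$ is therefore nondecreasing. Since $z$ is arbitrary, $P$ is constant. Next, the functions
\begin{equation}\label{eq:yR}
 y_R(t)=\int\frac{W^2}{R+W}f(t)=\int Wf_0-\int\psi_R(W)f(t)
\end{equation}
are continuous in $t$ and decrease to zero as $R\to\infty$. By Dini's theorem the convergence is uniform on $[0,T]$, and $\int_{\{W>R\}}Wf\le2y_R$. Finally, under (P$_1$), \eqref{eq:basic} bounds $\norm{\partial_tf}_{L^1}$ by $4A(\int Wf_0)^2$.
\end{proof}

\section{Uniqueness of the Conservative Solution}\label{sec:unique}

We assume (D), fix $T>0$, and take $U=W$ in Section~\ref{sec:nogel}.

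\subsection{Moment estimates}
For a conservative solution, \eqref{eq:nogel} reads
\begin{equation}\label{eq:tail}
 y_R(t)+\frac{c_0}{4R}\int_s^tG_R\,d\tau\le y_R(s)+\frac CR,\qquad R\ge K,\quad 0\le s\le t\le T .
\end{equation}

\begin{lemma}[Moments near the initial time]\label{lem:moments}
Let $f$ be a conservative solution, and put $\mathcal N(t)=\int\nu Wf(t)$. For every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:sub}
 \int_0^T\!\!\int\nu W^{1-\epsilon}f\,dt<\infty .
\end{equation}
In case \textnormal{(a)} of Theorem~\ref{thm:unique}, $t^\epsilon\mathcal N\in L^1(0,T)$ for every $\epsilon\in(0,1)$. In cases \textnormal{(b)} and \textnormal{(c)}, $\mathcal N\in L^1(0,T)$. In case \textnormal{(c)}, also $\sup_{t\le T}\int W^{1+\gamma}f(t)<\infty$.
\end{lemma}
\begin{proof}
For $R\in\{1,2,4,\dots\}$ let $\mathcal N_R=\int_{\{R\le W<2R\}}\nu Wf$. If $R\ge K$, then \eqref{eq:lower} gives $\mathcal N_R\le CG_R/R$. For the finitely many other $R$, the function $\mathcal N_R$ is bounded. Hence \eqref{eq:tail} yields
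\begin{equation}\label{eq:shell}
 \int_s^T\mathcal N_R\,dt\le C\bigl(y_R(s)+R^{-1}\bigr)\le C .
\end{equation}
Multiplying by $R^{-\epsilon}$ and summing proves \eqref{eq:sub}. Since $\sum_RW^2/(R+W)\le CW(1+\log W)$, summing \eqref{eq:shell} with $s=0$ gives $\mathcal N\in L^1(0,T)$ in cases (b) and (c).

In case (c), integrate $y_R(t)\le y_R(0)+C/R$ against $R^{\gamma-1}dR$ on $[K,\infty)$. The last assertion follows, because $\int_K^\infty\frac{W^2}{R+W}R^{\gamma-1}dR\asymp W^{1+\gamma}$ for $W\ge1$.

In case (a) we may assume $\sigma\le\gamma$. Then $\nu\ge cW^\sigma$ by \eqref{eq:xi}, and \eqref{eq:sub} gives $\int_0^T\!\int W^{1+\sigma/2}f\,dt<\infty$. Since $y_R\le R^{-\sigma/2}\int W^{1+\sigma/2}f$, integration of \eqref{eq:shell} in $s$ shows that $\int_0^Tt\mathcal N_R\,dt\le CR^{-\sigma/2}$. H\"older's inequality and \eqref{eq:shell} now give $\int_0^Tt^\epsilon\mathcal N_R\,dt\le CR^{-\epsilon\sigma/2}$, which is summable over dyadic $R$.
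\end{proof}

\subsection{The difference of two solutions}
Let $f$ and $g$ be conservative solutions with the same datum. Put $h=|f-g|$, $F=f+g$, and $\norm h_Y=\int Yh$. From now on $\mathcal N=\int\nu WF$.

\begin{lemma}[Weighted difference inequalities]\label{lem:diff}
For $Y\in\{1,m,W\}$,
\begin{equation}\label{eq:diff}
 \norm{h(t)}_Y\le\int_0^t\!\!\iint\Lambda\,h\,Y_1F_1\,ds .
\end{equation}
Moreover, there is $c>0$ such that, for all $R\ge3$ and $t\le T$,
\begin{equation}\label{eq:diff2}
 \norm{h(t)}_W+cR\int_0^t\!\!\int_{\{W\ge R\}}\nu h\,ds\le4\int_0^t\!\!\iint\Lambda\,h\,W_1F_1\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Let $k=f\wedge g$. Apply \eqref{eq:strong} to $f$ on $\{f\le g\}$ and to $g$ elsewhere. This gives
\[
 \partial_tk\ge\mathbf Q^+(k,k)-k\,\mathcal L[k]-k\,\mathcal L[h]\quad\text{almost everywhere},
\]
and all terms are integrable. Since $h=F-2k$ and $2k\le F$, every bounded $\psi\ge0$ satisfies
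\begin{equation}\label{eq:kato}
 \int\psi h(t)\le\int_0^t\mathcal P[\psi]\,ds+\int_0^t\!\!\iint\Lambda\,h\,\psi_1F_1\,ds .
\end{equation}
Here $\mathcal P[\psi]=\frac12\iint\Lambda\av{\Delta\psi}\Pi$ and $\Pi=ff_1+gg_1-2kk_1\ge0$.

We have $\mathcal P[1]=0$. For $Y\in\{m,W\}$, apply \eqref{eq:crude} and then \eqref{eq:tail} to both $f$ and $g$. This shows that $\int_0^T|\mathcal P[\psi_{R'}(Y)]|\,dt\to0$ as $R'\to\infty$. Taking $\psi=\psi_{R'}(Y)$ in \eqref{eq:kato} proves \eqref{eq:diff}.

Next take $\psi=2\psi_{R'}(W)-\psi_R(W)$ with $R'\ge R$. It lies between $\psi_{R'}(W)$ and $2W$, so in the limit $R'\to\infty$,
\[
 \norm{h(t)}_W+\int_0^t\mathcal P[\psi_R(W)]\,ds\le2\int_0^t\!\!\iint\Lambda\,h\,W_1F_1\,ds .
\]
Observe that $(f-k)f_1+(g-k)g_1\le\Pi\le hF_1+Fh_1$. We insert the lower bound in the positive term of \eqref{eq:povzner} and the upper bound in the negative term. With \eqref{eq:lower} and $\psi_R(W)\psi_R(W_1)\le RW_1$, we get
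\[
 \mathcal P[\psi_R(W)]\ge cR\int_{\{W\ge R\}}\nu h-2\iint\Lambda\,h\,W_1F_1 .
\]
This proves \eqref{eq:diff2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\step{Case (c).}
By \eqref{eq:upper} and Lemma~\ref{lem:moments},
\[
 \iint\Lambda\,h\,W_1F_1\le C\int\nu h+C\mathcal N\norm h_W
 \le C\int_{\{W\ge R\}}\nu h+(C_R+C\mathcal N)\norm h_W .
\]
All terms are integrable in time. For large $R$ the first term on the right is absorbed in \eqref{eq:diff2}, and Gronwall's lemma gives $h=0$.

\step{Case (b).}
Put $w=(1+m)\xi^\gamma$. By \eqref{eq:xi},
\[
 W^\gamma\le w\le2(1+m)^{1-\gamma}W^\gamma\le2W .
\]
From \eqref{eq:U}, \eqref{eq:xi}, and \eqref{eq:upper} we obtain $\nu\le Cw$ and
\begin{equation}\label{eq:two}
 \Lambda\le C\,W^\gamma\nu_1\quad\text{if }m\le m_1,\qquad
 \Lambda\le C\,w\,\nu_1(1+m_1)^{-\delta}\quad\text{if }m\ge m_1 .
\end{equation}
In particular $\Lambda\le Cw\nu_1$, and \eqref{eq:diff} gives
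\begin{equation}\label{eq:last}
 \norm{h(t)}_W\le C\int_0^t\mathcal N\norm h_w\,ds .
\end{equation}
In case (b), $\mathcal N$ is integrable, so $h=0$.

\step{Case (a).}
The bounds \eqref{eq:two} and \eqref{eq:last} still hold. Let $H(t)=\sup_{s\le t}\norm{h(s)}_W$, which is bounded. Since $\int\nu F\le C$, \eqref{eq:diff} with $Y=1$ gives $\norm{h(t)}_1\le CtH(t)$. By interpolation, $\norm{h(t)}_{W^\gamma}\le Ct^{1-\gamma}H(t)$. Then \eqref{eq:diff} with $Y=m$, together with \eqref{eq:two}, gives
\[
 \norm{h(t)}_m\le CH(t)\int_0^t\Bigl(s^{1-\gamma}\mathcal N(s)+\int\nu W^{1-\delta}F(s)\Bigr)ds .
\]
The first term integrates to at most $Ct^{(1-\gamma)/2}$, by Lemma~\ref{lem:moments}. For the second, apply H\"older's inequality between $\int_0^t\!\int\nu F\le Ct$ and \eqref{eq:sub} with $\epsilon=\delta/2$. This bounds it by $Ct^{\delta/(2-\delta)}$.

Hence $\norm{h(t)}_{1+m}\le Ct^\epsilon H(t)$ on $[0,T]$ for some $\epsilon\in(0,1)$. It follows that
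\[
 \norm{h(t)}_w\le2\norm{h(t)}_{1+m}^{1-\gamma}\norm{h(t)}_W^\gamma\le Ct^{\epsilon(1-\gamma)}H(t).
\]
Now \eqref{eq:last} gives $H(t)\le C\int_0^ts^{\epsilon(1-\gamma)}\mathcal N(s)H(s)\,ds$. The coefficient is integrable by Lemma~\ref{lem:moments}, and therefore $H=0$.
\end{proof}

\section{Finite-Time Gelation above the Critical Exponent}\label{sec:gel}

It is enough to prove Theorem~\ref{thm:gel} for $1-\gamma<p<1$. Solutions then exist by Proposition~\ref{prop:limit}. Choose an integer $q$ such that $\eta=1/q$ satisfies $0<7\eta<p+\gamma-1$, and put
\[
 L_k=2^k,\qquad \delta_k=2^{-\eta k},\qquad \ell_k=\delta_kL_k,\qquad k\ge k_0 .
\]
The integer $k_0$ will be large. The constants $c$ and $C$ below depend neither on $k$ nor on $k_0$.

\subsection{Construction of the rate and the datum}
We use disjoint intervals of mass to label species. There is a dust species $\mathsf D$. For each level $k\ge k_0$ and each sign $\sigma\in\{+,-\}$, there are heavy species $\mathsf A_k^\sigma,\mathsf B_k^\sigma,\mathsf C_k^\sigma$ and a fragment species $\mathsf K_k^\sigma$. Each level also has an inert species $\mathsf G_k$. The only collisions allowed will be
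\begin{align}
 \mathsf A_k^\sigma+\mathsf D&\longrightarrow\mathsf B_k^\sigma+\mathsf K_k^\sigma,\tag{R1}\\
 \mathsf B_k^\sigma+\mathsf K_k^{-\sigma}&\longrightarrow\mathsf C_k^\sigma+\mathsf G_k,\tag{R2}\\
 \mathsf C_k^\sigma+\mathsf C_k^\sigma&\longrightarrow\mathsf A_{k+1}^\sigma+\mathsf G_k.\tag{R3}
\end{align}
The first reaction sheds a fragment. In the second, a fragment of the opposite population spreads the velocity of a heavy particle. The third nearly doubles the mass.

Set $c_+=3$, $c_-=5$, and
\[
 \beta_\sigma=\frac{21+2(c_\sigma-c_{-\sigma})}{2-2^{1-\eta}} .
\]
Each species $\mathsf P\ne\mathsf D$ of level $k$ has a nominal mass $m_{\mathsf P}$ and a width index $j_{\mathsf P}$:
\begin{center}
\begin{tabular}{@{}clc@{}}
\toprule
$\mathsf P$ & $m_{\mathsf P}$ & $j_{\mathsf P}$\\
\midrule
$\mathsf A_k^\sigma$ & $L_k+\beta_\sigma\ell_k$ & $1$\\
$\mathsf B_k^\sigma$ & $L_k+(\beta_\sigma-c_\sigma)\ell_k$ & $1$\\
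$\mathsf C_k^\sigma$ & $L_k+(\beta_\sigma-c_\sigma+c_{-\sigma}-7)\ell_k$ & $1$\\
$\mathsf K_k^\sigma$ & $c_\sigma\ell_k$ & $4$\\
$\mathsf G_k$ & $7\ell_k$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
If dust is given nominal mass zero, the nominal masses balance in all three reactions. For (R3), this is the definition of $\beta_\sigma$.

Let $I_{\mathsf P}\subset J_{\mathsf P}$ be the closed intervals centered at $m_{\mathsf P}$ with half-lengths $j_{\mathsf P}\varepsilon\ell_k$ and $(j_{\mathsf P}+1)\varepsilon\ell_k$, where $\varepsilon$ is fixed in the next lemma. Let $I_{\mathsf D}=[1,2]$ and $J_{\mathsf D}=[\frac12,3]$.

\begin{lemma}[Separation of the species]\label{lem:species}
There is $\varepsilon\in(0,\frac1{10})$ such that the following holds for large $k_0$. The intervals $J_{\mathsf P}$ are pairwise disjoint, and those of the heavy species of level $k$ lie in $[L_k,\frac32L_k]$. Suppose that in one of the reactions the incoming masses lie in their intervals $J$ and the heavy outgoing mass lies in its interval $I$. Then the light outgoing mass lies in its interval $I$.
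\end{lemma}
\begin{proof}
The numbers $n2^{i/q}$, with $n\in\{1,3,5,7\}$ and $i\in\mathbb Z$, are distinct. Their logarithms form a discrete periodic set. Hence the intervals $n2^{i/q}[1-3\varepsilon,1+3\varepsilon]$ are pairwise disjoint for small $\varepsilon$. Each $J_{\mathsf K}$ and each $J_{\mathsf G}$ lies in its own such interval, with $n\ge3$ and $i=(q-1)k$.

For large $k_0$, the six heavy intervals of level $k$ lie in the one with $n=1$ and $i=qk$. In units of $\ell_k$, their centers are offset from $L_k$ by
\[
 \beta_+,\quad\beta_+-3,\quad\beta_+-5,\qquad\beta_-,\quad\beta_--5,\quad\beta_--9 .
\]
Since $2-2^{1-\eta}<\frac12$, we have $\beta_+>34$ and $\beta_--\beta_+>16$. So these offsets exceed $1$ and differ by at least $2$. For large $k_0$, all these intervals also lie to the right of $J_{\mathsf D}$. This proves the first assertion.

Take $k_0$ with $\varepsilon\ell_{k_0}\ge3$. In units of $\varepsilon\ell_k$, the light outgoing mass differs from its nominal value by at most $2+1+1$ in (R1), $2+5+1$ in (R2), and $2+2+2$ in (R3).
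\end{proof}

Choose smooth functions $\chi_{\mathsf P}$ and $\zeta_{\mathsf P}$ with values in $[0,1]$ as follows. The function $\chi_{\mathsf P}$ equals one on $I_{\mathsf P}$ and is supported in $J_{\mathsf P}$. The function $\zeta_{\mathsf P}$ is supported in $I_{\mathsf P}$ and has integral at least $|I_{\mathsf P}|/2$. To a reaction of level $k$, with reactants $\mathsf P,\mathsf Q$ and heavy product $\mathsf H$, assign the rate
\[
 L_k^p\bigl[\chi_{\mathsf P}(m)\chi_{\mathsf Q}(m_1)+\chi_{\mathsf Q}(m)\chi_{\mathsf P}(m_1)\bigr]
 \bigl[\zeta_{\mathsf H}(\alpha S)+\zeta_{\mathsf H}((1-\alpha)S)\bigr].
\]
Let $a$ be the sum over all reactions. The sum is locally finite, and at most one term is nonzero at each point. So $a$ is a smooth rate with $a\le4S^p$. Moreover,
\begin{equation}\label{eq:lam}
 \lambda\ge cL_k^p\delta_k\qquad\text{on }I_{\mathsf P}\times I_{\mathsf Q}.
\end{equation}

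Let $f_0\ge0$ be smooth and consist of three parts. The first has integral $1$ and is supported in $I_{\mathsf D}\times\{|v|\le\frac18\}$. The other two, one for each sign, have integral $1/L_{k_0}$ and are supported in $I_{\mathsf A_{k_0}^\sigma}\times\{|v-\sigma e_0|\le\frac18\}$.

\subsection{Confinement and spreading of the velocities}
Let $f$ be any solution with this rate and datum. Testing \eqref{eq:weak} with an indicator shows that the number of particles in a set is at most the initial number plus the gain into that set. By Lemma~\ref{lem:species}, $f(t)$ is therefore concentrated on $\bigcup_{\mathsf P}I_{\mathsf P}\times\R^d$.

Denote the heavy and light products of a collision by $(m^*,v^*)$ and $(m_*,v_*)$. By \eqref{eq:coll},
\begin{equation}\label{eq:recoil}
 v^*=V\pm\sqrt{\frac{m_*E}{m^*S}}\,\mathbf n,\qquad v_*=V\mp\sqrt{\frac{m^*E}{m_*S}}\,\mathbf n .
\end{equation}

\begin{lemma}[Persistence of the drifts]\label{lem:drift}
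Let $k_0$ be large. At all times, dust satisfies $|v|\le\frac18$, and the species $\mathsf A_k^\sigma,\mathsf B_k^\sigma,\mathsf C_k^\sigma,\mathsf K_k^\sigma$ satisfy $|v-\sigma e_0|\le\frac14$.
\end{lemma}
\begin{proof}
The species $\mathsf D$ and $\mathsf A_{k_0}^\pm$ are never produced, so they keep their initial velocity bounds. Order the reactions by level and then by number. Every other species in the statement is produced by exactly one reaction, whose reactants are initial species or products of earlier reactions.

We argue by induction along this order, so that $|u|\le4$ in the reaction considered. We use \eqref{eq:recoil} and $E\le16\mlo$.
\begin{itemize}[leftmargin=2em]
\item In (R1), $V$ is within $C/L_k$ of the velocity of $\mathsf A_k^\sigma$. Both products are within $C\ell_k^{-1/2}\le C\sqrt{\delta_k}$ of $V$.
\item In (R2), $V$ and $v^*$ are within $C\delta_k$ of the velocity of $\mathsf B_k^\sigma$.
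\item In (R3), $V$ is a convex combination of two velocities of $\mathsf C_k^\sigma$, and $|v^*-V|\le C\sqrt{\delta_k}$.
\end{itemize}
Thus each reaction enlarges the radius about $\sigma e_0$ by at most $C\sqrt{\delta_k}$. Choose $k_0$ with $3C\sum_{k\ge k_0}\sqrt{\delta_k}\le\frac18$.
\end{proof}

Let $n_{\mathsf P}(t)$ be the number of particles of species $\mathsf P$. Let $\Gamma_{i,k}^\sigma(t)$ be the integral of $\frac12\Lambda ff_1$ over $[0,t]$ and over the pairs that react by (R$i$) with level $k$ and sign $\sigma$. These counts are absolutely continuous and nondecreasing. Put $\Gamma_{3,k_0-1}^\sigma\equiv1/L_{k_0}$. Testing with the indicators of the intervals gives
\begin{equation}\label{eq:counts}
\begin{aligned}
 n_{\mathsf A_k^\sigma}&=\Gamma_{3,k-1}^\sigma-\Gamma_{1,k}^\sigma,&
 n_{\mathsf B_k^\sigma}&=\Gamma_{1,k}^\sigma-\Gamma_{2,k}^\sigma,\\
 n_{\mathsf K_k^{-\sigma}}&=\Gamma_{1,k}^{-\sigma}-\Gamma_{2,k}^\sigma,\qquad&
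 n_{\mathsf C_k^\sigma}&=\Gamma_{2,k}^\sigma-2\Gamma_{3,k}^\sigma .
\end{aligned}
\end{equation}
These numbers are nonnegative. By induction on $k$, and for $k_0\ge3$,
\begin{equation}\label{eq:budget}
 2\Gamma_{3,k}^\sigma\le\Gamma_{2,k}^\sigma\le\Gamma_{1,k}^\sigma\le L_k^{-1},\qquad
 n_{\mathsf D}=1-\sum_{k,\sigma}\Gamma_{1,k}^\sigma\ge\frac12 .
\end{equation}

\begin{lemma}[Velocity spreading]\label{lem:spread}
For every ball $\mathbb B\subset\R^d$ of radius $\rho$ and every $t\ge0$,
\[
 \int_{I_{\mathsf C_k^\sigma}\times\mathbb B}f(t)\le\frac{C\rho}{\delta_kL_k}.
\]
\end{lemma}
\begin{proof}
Fix $\omega$ and an incoming pair of (R2). By Lemma~\ref{lem:drift}, $|u|\ge1$, so $E/S\ge c\delta_k$. Under $a\,d\alpha/\lambda$, each sign in \eqref{eq:recoil} has probability $\frac12$. Given the sign, $m^*$ has a density bounded by $1/(\varepsilon\ell_k)$, and
\[
 v^*=V\pm\sqrt{E/S}\;y(m^*)\,\mathbf n,\qquad y(m^*)=\sqrt{S/m^*-1}.
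\]
On $I_{\mathsf C_k^\sigma}$ we have $y\le C\sqrt{\delta_k}$, and so $-y'=S/(2(m^*)^2y)\ge c/(L_k\sqrt{\delta_k})$. As $m^*$ increases, $v^*$ therefore moves monotonically along a line with speed at least $c/L_k$. The set of $m^*$ for which $v^*\in\mathbb B$ has length at most $C\rho L_k$, hence probability at most $C\rho/\delta_k$. The total gain into $I_{\mathsf C_k^\sigma}\times\mathbb B$ is thus at most $C\rho\delta_k^{-1}\Gamma_{2,k}^\sigma(t)$, and \eqref{eq:budget} applies.
\end{proof}

\subsection{The cascade}

\begin{proof}[Proof of Theorem~\ref{thm:gel}]
\step{Step 1: reaction speeds.}
Call a reaction of level $k$ \emph{supplied} at time $t$ if each of its reactants other than dust has number at least $\delta_k/L_k$. We claim that, for almost every such $t$,
\begin{equation}\label{eq:speed}
 \frac d{dt}\Gamma_{i,k}^\sigma\ge cL_k^{p+\gamma-2}\delta_k^7 .
\end{equation}
We use \eqref{eq:lam} in each case. In (R1) we have $E\ge c$ and $n_{\mathsf D}\ge\frac12$, so the derivative is at least $cL_k^{p-1}\delta_k^2$. In (R2) we have $E\ge c\ell_k$, so it is at least $cL_k^{p+\gamma-2}\delta_k^{3+\gamma}$.

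For (R3), apply Lemma~\ref{lem:spread} with $\rho=c\delta_k^2$ and $c$ small. Each ball of this radius contains at most $\delta_k/(2L_k)$ particles of $\mathsf C_k^\sigma$. The pairs with $|u|\ge\rho$ then have measure at least $\frac12(\delta_k/L_k)^2$, and they satisfy $E\ge cL_k\delta_k^4$. The derivative is thus at least $cL_k^{p+\gamma-2}\delta_k^{3+4\gamma}$. Each of the three bounds implies \eqref{eq:speed}.

\step{Step 2: passage through all levels.}
By \eqref{eq:budget} and \eqref{eq:speed}, a reaction of level $k$ cannot be supplied throughout an interval of length
\[
 \tau_k=2c^{-1}L_k^{1-p-\gamma}\delta_k^{-7}.
\]
These lengths are summable, by the choice of $\eta$. Put $t_{k_0}=0$, $t_{k+1}=t_k+3\tau_k$, and $T_*=\lim_kt_k<\infty$. Define
\[
 z_k=L_k\min_\sigma\Gamma_{3,k-1}^\sigma(t_k),\qquad\text{so that }z_{k_0}=1 .
\]
For each sign, (R1) fails to be supplied at some time in $[t_k,t_k+\tau_k]$. The same holds for (R2) in the next interval of length $\tau_k$, and for (R3) in the one after it. By \eqref{eq:counts} and monotonicity of the counts, we obtain successively, for both signs,
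\[
 \Gamma_{1,k}^\sigma(t_k+\tau_k)\ge\frac{z_k-\delta_k}{L_k},\qquad
 \Gamma_{2,k}^\sigma(t_k+2\tau_k)\ge\frac{z_k-2\delta_k}{L_k},\qquad
 2\Gamma_{3,k}^\sigma(t_{k+1})\ge\frac{z_k-3\delta_k}{L_k}.
\]
Therefore $z_{k+1}\ge z_k-3\delta_k$. Taking $k_0$ with $3\sum_{k\ge k_0}\delta_k\le\frac12$, we get $z_k\ge\frac12$ for all $k$.

\step{Step 3: loss of mass.}
For $k>k_0$, let $\mathcal I_k$ be the union of $I_{\mathsf D}$ and the intervals $I_{\mathsf P}$ of all species of level less than $k$. The function $\psi=m\one_{\mathcal I_k}(m)$ is bounded. Reactions of level at least $k$ have no product in $\mathcal I_k$, so $\Delta\psi\le0$ for them. For reaction (R3) of level $k-1$ we have $\Delta\psi=-m^*\le-L_k$. For all other reactions $\Delta\psi=0$. Hence, for $t\ge T_*$,
\[
 \int_{\{m\in\mathcal I_k\}}mf(t)\le M_1(f_0)-L_k\sum_\sigma\Gamma_{3,k-1}^\sigma(t)\le M_1(f_0)-2z_k\le M_1(f_0)-1 .
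\]
The sets $\mathcal I_k$ increase to a set that carries $f(t)$. Letting $k\to\infty$ completes the proof.
\end{proof}

\end{document}
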